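# The lower tail of random quadratic forms from the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira proved that an average of i.i.d. positive semidefinite random matrices has a subgaussian lower tail, assuming only a second-moment bound on their quadratic forms. We prove this theorem in half a page, for matrices of any rank and at every confidence level, with the constant 7 improved to 5. The proof integrates one scalar inequality, a consequence of the parallelogram law, over a ball. It uses no relative entropy, truncation, nets, resolvents or Gaussian comparison, and it quotes no concentration inequality.

## 1. The theorem and its known proofs

Throughout, $|\cdot|$ is the Euclidean norm, and psd means symmetric positive semidefinite.

**Theorem 1.** *Let $A_1,\dots,A_n$ be i.i.d. random psd $p\times p$ matrices whose entries have finite second moments. Put $\Sigma=\mathbb E A_1$ and $\widehat\Sigma=\frac1n\sum_{i=1}^n A_i$. Suppose that $h\ge1$ satisfies*

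$$\sqrt{\mathbb E\,(v^TA_1v)^2}\le h\,v^T\Sigma v\qquad\text{for all }v\in\mathbb R^p .$$

*Let $\delta\in(0,1)$ and $L=p\ln3+2\ln(2/\delta)$. Then, with probability at least $1-\delta$,*

$$v^T\widehat\Sigma v\ \ge\ \Big(1-\frac92\,h\sqrt{\frac Ln}\Big)\,v^T\Sigma v\qquad\text{for all }v\in\mathbb R^p .$$

Oliveira's theorem [7, Theorem 3.1 of the arXiv version] has the same hypotheses and the error term $7h\sqrt{(p+2\ln(2/\delta))/n}$. Since $L\le(\ln3)\,(p+2\ln(2/\delta))$ and $\frac92\sqrt{\ln3}<4.72$, Theorem 1 implies it with 5 in place of 7.

For a single $v$, the bound is the classical lower-tail estimate for a sum of nonnegative variables. The difficulty is uniformity in $v$. The usual passage from a net to the sphere needs an upper bound on $\widehat\Sigma$, and the hypotheses do not give an adequate one. Four approaches to this difficulty are known.

**The PAC-Bayesian method.** Oliveira [7], following Audibert and Catoni [1], smooths the quadratic form with a Gaussian measure and applies the variational formula for relative entropy. Smoothing creates a heavy-tailed trace term, which he controls by truncating the matrices and applying Bennett's inequality. Catoni [5, Section 2] obtains a related bound for rank-one summands by comparison with a robust estimator. Zhivotovskiy [12] uses the variational formula to prove a dimension-free version for summands of any rank.

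**The barrier method.** Yaskov [11, Theorem 2.2] treats rank-one summands, building on Batson, Spielman and Srivastava [2] and on Srivastava and Vershynin [8]. His error term is $4h\sqrt{p/n}+h\sqrt{2\ln(1/\delta)/n}$, which is numerically smaller than ours in that case. The proof tracks the trace of a resolvent as the summands are added. It needs a lemma on how far the barrier can be shifted, moment estimates for the shift, and a martingale tail bound.

**The small-ball method.** For rank-one summands, Koltchinskii and Mendelson [6] use empirical process theory. They obtain the rate $\sqrt{p/n}$ when the marginals have more than four moments, and lose a logarithm with exactly four.

**Gaussian comparison.** Tropp [9], [10, Theorem 3.3] gives short deductions of the sample-covariance form of the theorem from general comparison theorems for extreme eigenvalues. Those theorems rest on Stahl's theorem, formerly the BMV conjecture.

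**What is new.** Our contribution is the proof in Section 2. Its main observation is that the random function

$$G(x)=\prod_{i=1}^n\frac{e^{x^T\Sigma x}}{1+x^TA_ix}$$

satisfies $2G(u)G(v)\le G(u+v)+G(u-v)$, while the means of both $G(x)$ and $1/G(x)$ can be bounded in one line. Uniformity in $v$ then follows by integrating over $u$. To my knowledge this argument has not appeared before. Section 3 compares it with the earlier proofs and credits the ideas it borrows. Section 4, which is not needed for Theorem 1, gives two extensions.

## 2. Proof of Theorem 1

We may assume $\Sigma=I$. Indeed, if $\Sigma w=0$, then the nonnegative variable $w^TA_iw$ has mean zero, so $A_iw=0$ almost surely. We can therefore restrict to the range of $\Sigma$, which can only lower $p$, and replace $A_i$ by $\Sigma^{-1/2}A_i\Sigma^{-1/2}$. (The case $\Sigma=0$ is trivial.)

The quadratic forms $q_i(x)=x^TA_ix\ge0$ now satisfy $\mathbb E\,q_i(x)=|x|^2$ and $\mathbb E\,q_i(x)^2\le h^2|x|^4$. Define the positive continuous function

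$$G(x)=\prod_{i=1}^n\frac{e^{|x|^2}}{1+q_i(x)} .$$

**Step 1: a single point.** Use independence, the bound $\frac1{1+a}\le1-a+a^2$ for $a\ge0$, and the bound $1+b\le e^b$ for real $b$. They give

$$\mathbb E\,\frac1{G(x)}=\Big[e^{-|x|^2}\big(1+|x|^2\big)\Big]^n\le1,
\qquad
\mathbb E\,G(x)\le\Big[e^{|x|^2}\big(1-|x|^2+h^2|x|^4\big)\Big]^n\le e^{nh^2|x|^4}. \tag{1}$$

**Step 2: the parallelogram law.** Every quadratic form $q$ satisfies $q(u+v)+q(u-v)=2q(u)+2q(v)$. If $q\ge0$, the AM–GM inequality therefore gives

$$\sqrt{\big(1+q(u+v)\big)\big(1+q(u-v)\big)}\ \le\ 1+q(u)+q(v)\ \le\ \big(1+q(u)\big)\big(1+q(v)\big).$$

Apply this to each denominator of $G$, and apply the parallelogram law for $|x|^2$ to the numerators. For all $u,v$ we get

$$G(u)\,G(v)\ \le\ \sqrt{G(u+v)\,G(u-v)}\ \le\ \frac{G(u+v)+G(u-v)}2 . \tag{2}$$

**Step 3: integration.** Define $r>0$ by $81nh^2r^4=L$, and let $B$ be the ball of radius $r$ about the origin. If $|v|=2r$, then both $B+v$ and $B-v$ lie in $3B$. Integrating (2) over $u\in B$ gives

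$$G(v)\int_BG\ \le\ \int_{3B}G .$$

Let $X$ be the average of $G$ over $3B$, and let $Y$ be the average of $1/G$ over $B$. By Cauchy–Schwarz, the average of $G$ over $B$ is at least $1/Y$. Since $\operatorname{vol}(3B)=3^p\operatorname{vol}(B)$, we conclude that

$$G(v)\le3^p\,XY\qquad\text{for every $v$ with }|v|=2r. \tag{3}$$

The right-hand side does not depend on $v$.

**Step 4: Markov's inequality.** By (1) and Fubini's theorem, $\mathbb EX\le e^{nh^2(3r)^4}=e^L$ and $\mathbb EY\le1$. Hence, with probability at least $1-\delta$, both $X\le(2/\delta)e^L$ and $Y\le2/\delta$. On this event,

$$3^pXY\le3^p(2/\delta)^2e^L=e^{2L}.$$

Using $\ln(1+a)\le a$ and then (3), we find that every $v$ with $|v|=2r$ satisfies

$$|v|^2-v^T\widehat\Sigma v\ \le\ \frac{\ln G(v)}n\ \le\ \frac{2L}n\ =\ \frac92\,h\sqrt{\frac Ln}\;|v|^2 .$$

The last equality holds because $|v|^2=4r^2=\frac4{9h}\sqrt{L/n}$. By homogeneity, the inequality between the two ends holds for all $v\in\mathbb R^p$. ∎

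## 3. Comparison with the earlier proofs

The Chernoff method suggests the function

$$G_0(x)=\prod_{i=1}^n e^{|x|^2-q_i(x)}.$$

It satisfies (2) and the second bound in (1). However, $\mathbb E[1/G_0(x)]$ is an exponential moment of a heavy-tailed variable and may be infinite. This is the obstacle that leads to truncation in [7].

Replacing $e^{q_i}$ by $1+q_i$ removes the obstacle. The reciprocal $1/G$ is affine in each $A_i$, so its mean is known exactly. Because $\ln(1+a)$ is concave and subadditive, the parallelogram identity survives as an inequality in the direction we need.

The table shows what becomes of each part of the original proof.

| In Oliveira's proof | Here |
|---|---|
| Variational formula for entropy, and relative entropy of Gaussian measures | Integration of (2), and $\operatorname{vol}(3B)=3^p\operatorname{vol}(B)$ |
| Second moments of Gaussian quadratic forms | Points of $3B$ have norm at most $3r$ |
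| Truncation of the matrices, and a lemma bounding its bias | Not needed |
| A lemma on moments of traces | Not needed |
| Bennett's inequality for the truncated traces | $\mathbb EY\le1$ |
| Optimization over a Laplace parameter and a truncation level | One radius $r$ |

Unlike the barrier proof, the argument needs no induction over the summands and no matrix inequality, and the rank of the summands plays no role. Unlike the proofs by Gaussian comparison or empirical processes, it rests on no substantial outside theorem. It uses only AM–GM, Cauchy–Schwarz, Fubini and Markov.

Several ideas come from earlier work.

- Comparing averages around each point $v$ with one fixed average is the idea behind the PAC-Bayesian proofs [1, 7].
- Uniform measures on nested balls are used in that framework by Zhivotovskiy [12, Section 2.1], for subgaussian vectors.
- Damping heavy tails with a logarithm is in the spirit of Catoni's influence functions [4, 5].
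- Controlling a function at every point through an identity evaluated at random points is the self-correction idea of Blum, Luby and Rubinfeld [3].

## 4. Two extensions

### Fewer moments and different distributions

Steps 2 and 3 are deterministic, and the distribution of the matrices enters only through (1). So the hypotheses can be weakened with almost no change to the proof.

**Theorem 2.** *Let $A_1,\dots,A_n$ be independent, integrable, random psd $p\times p$ matrices. Put $\widehat\Sigma=\frac1n\sum_iA_i$ and $\Sigma=\mathbb E\widehat\Sigma$. Suppose that, for some $\alpha\in(0,1]$ and $h\ge1$,*

$$\frac1n\sum_{i=1}^n\mathbb E\,(v^TA_iv)^{1+\alpha}\le\big(h\,v^T\Sigma v\big)^{1+\alpha}\qquad\text{for all }v .$$

*Let $\delta$ and $L$ be as in Theorem 1. Then, with probability at least $1-\delta$,*

$$v^T\widehat\Sigma v\ge\Big(1-\frac92\,h\,(L/n)^{\alpha/(1+\alpha)}\Big)\,v^T\Sigma v\qquad\text{for all }v .$$

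*Proof.* Reduce to $\Sigma=I$ and define $G$ as before. Now $\sum_i\mathbb E\,q_i(x)=n|x|^2$. For $a\ge0$ we have $a^{1-\alpha}\le1+a$, and so

$$\frac1{1+a}=1-a+\frac{a^2}{1+a}\le1-a+a^{1+\alpha}.$$

Independence and the bound $1+b\le e^b$, applied to each factor, give

$$\mathbb E\,\frac1{G(x)}\le1,\qquad \mathbb E\,G(x)\le\exp\big(n(h|x|^2)^{1+\alpha}\big).$$

Define $r$ by $n(9hr^2)^{1+\alpha}=L$. Inequality (3) holds for any radius, and again $\mathbb EX\le e^L$ and $\mathbb EY\le1$. As in Step 4, with probability at least $1-\delta$, all $v$ with $|v|=2r$ satisfy

$$|v|^2-v^T\widehat\Sigma v\le\frac{2L}n=\frac92\,h\,(L/n)^{\alpha/(1+\alpha)}\,|v|^2 .$$

Homogeneity finishes the proof. ∎

For i.i.d. rank-one summands and $\delta=e^{-p}$, this is the rate obtained by Yaskov [11, Corollary 3.1].

### A dimension-free bound

Integrating (2) with a Gaussian weight recovers Zhivotovskiy's dimension-free bound [12], up to numerical constants. Write $\|\Sigma\|$ for the operator norm.

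**Theorem 3.** *Under the hypotheses of Theorem 1, suppose $\Sigma\ne0$. Put $\rho=\operatorname{tr}\Sigma/\|\Sigma\|$ and $L'=4\rho+\ln(8/\delta^2)$. Then, with probability at least $1-\delta$,*

$$v^T\widehat\Sigma v\ \ge\ v^T\Sigma v-\frac92\,h\sqrt{\frac{L'}n}\;\|\Sigma\|\,|v|^2\qquad\text{for all }v .$$

*Proof.* Rescale so that $\|\Sigma\|=1$. The seminorm $|x|_\Sigma=(x^T\Sigma x)^{1/2}$ is then at most $|x|$. Define $G$ with $|x|_\Sigma$ in place of $|x|$. Then (1) holds with the same replacement, and (2) is unchanged.

Define $r$ by $81nh^2r^4=L'$, and let $B=\{u:|u|_\Sigma\le r\}$. Let $\gamma$ be the centered Gaussian measure with covariance $\frac{r^2}{2\rho}I$, and let $\varphi$ be its density. Since $\int|u|_\Sigma^2\,d\gamma=r^2/2$, Markov's inequality gives $\gamma(B)\ge\frac12$.

Let $|v|=2r$. Then $B\pm v\subset3B$, and the parallelogram law gives

$$\sqrt{\varphi(u+v)\,\varphi(u-v)}=e^{-4\rho}\varphi(u).$$

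Multiply the first inequality in (2) by this identity, apply AM–GM, and integrate over $u\in B$. The result is

$$e^{-4\rho}\,G(v)\int_BG\,d\gamma\ \le\ \int_{3B}G\,d\gamma=:X .$$

Put $Y=\gamma(B)^{-1}\int_B(1/G)\,d\gamma$. By Cauchy–Schwarz, $\int_BG\,d\gamma\ge\gamma(B)/Y\ge1/(2Y)$. Hence $G(v)\le2e^{4\rho}XY$.

By (1), $\mathbb EX\le e^{L'}$ and $\mathbb EY\le1$. So, as in Step 4, $2e^{4\rho}XY\le e^{2L'}$ with probability at least $1-\delta$. On that event, every $v$ with $|v|=2r$ satisfies

$$v^T\Sigma v-v^T\widehat\Sigma v\le\frac{\ln G(v)}n\le\frac{2L'}n=\frac92\,h\sqrt{\frac{L'}n}\,|v|^2 .$$

Homogeneity finishes the proof. ∎
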